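\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{introA}{Theorem~\ref{twin}}
\newtheorem*{introB}{Theorem~\ref{group}}
\newtheorem*{introC}{Theorem~\ref{conj}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\t{\widetilde}
\def\G{\Gamma}
\def\cO{\mathcal O}
\def\R{\mathbb R}
\def\Z{\mathbb Z}

\begin{document}

\title[Symmetric twins and groups from surfaces]{Symmetric twins of mutation-finite diagrams\\ and groups from surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the skew-symmetrizable matrices of finite mutation type that have a symmetric twin, i.e.\ a quasi-Cartan companion which stays a companion under all sequences of mutations. The only obstruction is an annulus containing a puncture or an orbifold point. We also compute the mutation-invariant quotient of a Coxeter group associated with an unpunctured surface. With one exception, it is an explicit subgroup of the wreath product of the fundamental group with a symmetric group. It follows that the conjecture of Felikson, Lawson, Shapiro and Tumarkin identifying it with an extended affine Weyl group holds for discs and annuli and fails for every other surface.
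\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

Fomin and Zelevinsky~\cite{FZ} showed that cluster algebras of finite type are governed by finite root systems. Algebras of finite mutation type form a larger class. In rank at least $3$, they come from triangulated surfaces and orbifolds or from one of $18$ exceptional diagrams~\cite{FeSTu1,FeSTu2,FeSTu3}. It is natural to ask how much of the geometry of root systems survives in this generality.

The question can be stated in terms of the \emph{quasi-Cartan companions} of Barot, Geiss and Zelevinsky~\cite{BGZ}. A companion is a Gram matrix whose off-diagonal entries agree with those of the exchange matrix up to sign, and it mutates by partial reflections. It is a \emph{symmetric twin} if it remains a companion after every sequence of mutations. Acyclic quivers have twins~\cite{Se2,ST}. The main result of Felikson, Lawson, Shapiro and Tumarkin~\cite[Theorem~5.5]{FeLSTu} is that quivers from unpunctured surfaces have positive semi-definite twins. They also treat the exceptional quivers of types $E$.

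Our first theorem answers the question for all skew-symmetrizable matrices of finite mutation type. We call punctures and orbifold points \emph{special points}.

\begin{introA}
A connected mutation-finite diagram with at least $3$ vertices has a symmetric twin if and only if it is of an exceptional type other than $X_6$ and $X_7$, or arises from one of the following:
\begin{itemize}
\item[(1)] a surface with no special points;
\item[(2)] a closed surface with one puncture and no orbifold points;
\item[(3)] a disc without punctures or a sphere with one puncture, with any number of orbifold points;
\item[(4)] a disc with at most two special points, or a sphere with four special points.
\end{itemize}
The twin is positive semi-definite and is unique up to signs.
\end{introA}

The punctured annulus was recognized as an obstruction by Felikson and Tumarkin~\cite[Remark~6.6]{FeTu2}. It is stated there that, as a consequence, no non-acyclic class from a punctured surface or orbifold has such a realization by reflections. Cases (2)--(4) give all the exceptions to that statement. Fomin and Neville~\cite[Section~16]{FN} study the related notion of a totally proper quiver. They obtain negative results for many punctured surfaces and for $X_6,X_7$, and positive results for the four-punctured sphere and the types $E$. The infinite families (2) and (3) and the completeness of the list appear to be new. Our argument also gives a short proof of~(1).

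Next we turn to groups. Extending~\cite{BM}, Felikson and Tumarkin~\cite{FeTu1} assigned to an unpunctured surface $S$ a quotient $G$ of a Coxeter group. The twin gives an extended affine Weyl group $W$ and a surjection $\varphi\colon G\to W$, which is an isomorphism according to~\cite[Conjecture~5.2]{FeLSTu}. We compute $G$ for every $S$. For a group $\pi$, put
\begin{align*}
K_N(\pi)&=\{(f_1,\dots,f_N)\in\pi^N \mid f_1\cdots f_N\in[\pi,\pi]\},\\
H_N(\pi)&=K_N(\pi)\rtimes\Sigma_N,
\end{align*}
where the symmetric group $\Sigma_N$ permutes the coordinates. Denote by $S_*$ the torus with one boundary component and one marked point, and by $F_k$ the free group of rank $k$.

\begin{introB}
Let $S$ be an unpunctured surface whose triangulations have $N\ge 3$ triangles. If $S\ne S_*$, then $G\cong H_N(\pi_1(S))$. If $S=S_*$, then $G\cong(F_3\rtimes F_2)\rtimes\Sigma_3$.
\end{introB}

\begin{introC}
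The map $\varphi$ is an isomorphism if and only if $S$ is a disc or an annulus. For all other surfaces, $G$ and $W$ are not isomorphic even as abstract groups.
\end{introC}

We also find the relations that are missing from the conjectured presentation of $W$ (Corollary~\ref{pres}). Finally, we compute the groups recently assigned to punctured surfaces in~\cite{FeSTu4} (Theorem~\ref{punct}).

The algebraic input for $S\neq S_*$ is a theorem of Rowen, Teicher and Vishne~\cite{RTV} on Coxeter covers of symmetric groups, which we apply to the dual graph of a suitable triangulation. The answer parallels the description of the braid twist group, whose presentation in~\cite{QZ} is an Artin version of $G$, as the kernel of an Abel--Jacobi map~\cite[Lemma~5.7]{BMQS}.

The paper is organized as follows. Section~\ref{s-back} recalls diagrams and orbifolds, and Section~\ref{s-twin} classifies twins. We compute $G$ in Section~\ref{s-group} and compare it with $W$ in Section~\ref{s-weyl}. Section~\ref{s-punct} deals with punctured surfaces.

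\section{Diagrams of finite mutation type}
\label{s-back}

\subsection{Diagrams and mutations}
A skew-symmetrizable integer matrix is conjugate, by a positive diagonal matrix, to a real skew-symmetric matrix $B=(b_{ij})$. Its \emph{diagram} $Q$ has an arrow $i\to j$ of weight $b_{ij}^2$ whenever $b_{ij}>0$. We identify $Q$ with $B$. A quiver is a diagram with integer $b_{ij}$. The mutation $\mu_k$ changes the signs in row and column $k$, and replaces every other entry by
$$b'_{ij}=b_{ij}+[b_{ik}]_+[b_{kj}]_+-[-b_{ik}]_+[-b_{kj}]_+ .$$
Subdiagrams are always full, and $n$ denotes the number of vertices.

\subsection{Triangulated orbifolds}
We follow~\cite{FST,FeSTu3}. An \emph{orbifold} $\cO$ is a compact connected oriented surface with a non-empty finite set of marked points, meeting every boundary component, and with a finite set of interior orbifold points. Interior marked points are \emph{punctures}. An arc is \emph{ordinary} if it joins marked points, and \emph{pending} if it joins a marked point to an orbifold point. We draw a pending arc as a loop around its orbifold point, so that it is a side of exactly one triangle.

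The vertices of the diagram of a triangulation are its arcs. Put $w_i=1$ for ordinary arcs and $w_i=\sqrt2$ for pending ones. In the absence of self-folded triangles, each triangle in which the side $j$ follows the side $i$ contributes $w_iw_j$ to $b_{ij}=-b_{ji}$. The inner side of a self-folded triangle is joined to other arcs in the same way as the outer side.

Flips correspond to mutations, and the diagrams of the ideal triangulations of $\cO$ form one mutation class. Cutting $\cO$ along arcs corresponds to passing to a subdiagram.

The \emph{dual graph} $\G$ of a triangulation has the triangles as vertices and the ordinary arcs as edges.

\subsection{Exceptional classes}
By~\cite{FeSTu1,FeSTu2,FeSTu3}, a connected mutation-finite diagram with $n\ge3$ either arises from an orbifold or is mutation-equivalent to one of
$$E_k,\ \t E_k,\ E_k^{(1,1)}\ (k=6,7,8),\quad X_6,\ X_7,$$
$$F_4,\ \t F_4,\ \t G_2,\quad G_2^{(*,+)},\ G_2^{(*,*)},\ F_4^{(*,+)},\ F_4^{(*,*)}.$$

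Let $E(l_1,\dots,l_r)$ be the quiver consisting of a double arrow $z\Rightarrow z'$ and $r$ directed paths, called \emph{arms}, with $l_1,\dots,l_r$ vertices. The first vertex $h$ of each arm is attached by arrows $z'\to h\to z$. Then
\begin{align*}
D_4^{(1,1)}&=E(1,1,1,1), & E_6^{(1,1)}&=E(2,2,2),\\
E_7^{(1,1)}&=E(1,3,3), & E_8^{(1,1)}&=E(1,2,5),
\end{align*}
and the first of these arises from the sphere with four punctures.

To \emph{fold} $p$ arms of equal length means to replace them by one arm attached by arrows of weight $p$. The last four exceptional classes are obtained by folding three arms of $E_6^{(1,1)}$ or $D_4^{(1,1)}$, or two arms of $E_7^{(1,1)}$ or $E_6^{(1,1)}$. The diagrams $F_4$, $\t F_4$ and $\t G_2$ are subdiagrams of these.

\section{Symmetric twins}
\label{s-twin}

\subsection{Definitions and basic properties}
A \emph{quasi-Cartan companion} of $Q$ is a real symmetric matrix $A$ with $a_{ii}=2$ and $|a_{ij}|=|b_{ij}|$ for $i\ne j$. Write $A$ as the Gram matrix of vectors $u_1,\dots,u_n$ in a quadratic space. Then $\mu_k(A)$ is the Gram matrix of the vectors
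$$u_i'=\begin{cases}-u_k&\text{if } i=k,\\ u_i-(u_i,u_k)u_k&\text{if } b_{ik}>0,\\ u_i&\text{otherwise.}\end{cases}$$
The result depends only on $A$ and $B$, so the $u_i$ need not be independent. If they form a basis, we call it a \emph{companion basis}.

\begin{definition}[\cite{FeLSTu,Se1}]
A companion $A$ is a \emph{symmetric twin} of $Q$ if $\mu(A)$ is a companion of $\mu(Q)$ for every mutation sequence $\mu$. The \emph{sign} of a chordless cycle is the sign of the product of the numbers $-a_{ij}$ over its edges. A companion is \emph{admissible} if the negative chordless cycles are exactly the oriented ones.
\end{definition}

Mutations, restriction to subdiagrams and changes of signs of the $u_i$ take twins to twins. They also preserve positive semi-definiteness. The next lemma is essentially contained in~\cite{Se1} and~\cite[Corollary~6.4]{FeLSTu}. We prove it for arbitrary diagrams.

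\begin{lemma}
\label{adm}
Every twin is admissible. Any two admissible companions of $Q$ differ by changes of signs of the vectors $u_i$.
\end{lemma}

\begin{proof}
Restrict the twin to a chordless cycle $C$ and use induction on its length $d$. If $C$ has only sinks and sources, we mutate at a source. This keeps the sign of $C$ and leaves it non-oriented. So we may assume that $C$ contains a path $i\to k\to j$. After $\mu_k$ we have
$$b'_{ij}=b_{ij}+b_{ik}b_{kj},\qquad a'_{ij}=a_{ij}-a_{ik}a_{kj}.$$
If $d=3$, then $|a'_{ij}|=|b'_{ij}|$ means that $-a_{ij}a_{ik}a_{kj}$ has the sign of $b_{ij}$, as required. If $d>3$, then deleting $k$ from $\mu_k(C)$ leaves a chordless cycle of length $d-1$. It has the same sign as $C$, and it is oriented if and only if $C$ is.

Chordless cycles span the cycle space of a graph over $\Z/2$. Hence the signs of two admissible companions differ by a coboundary.
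\end{proof}

We will use two known results.

\begin{theorem}[{\cite{Se2,ST}; \cite[Remarks~3.12 and~6.5]{FeLSTu}}]
\label{known}
For an acyclic quiver, the companion with non-positive off-diagonal entries is a twin. The quivers $E_6^{(1,1)}$, $E_7^{(1,1)}$ and $E_8^{(1,1)}$ have twins.
\end{theorem}

Define two diagrams $Y_4$ and $Y_5$ as follows. Both contain the arrows $2\to1$, $2\to3$ and $3\to1$ of weight one. In $Y_4$ there is one further vertex $x$, with arrows $1\to x\to3$ of weight two. In $Y_5$ there are two further vertices $x$, not joined to each other, each with arrows $1\to x\to 3$ of weight one. The aim of this section is the following theorem.

\begin{theorem}
\label{twin}
For a connected mutation-finite diagram $Q$ with $n\ge3$, the following are equivalent.
\begin{itemize}
\item[(a)] $Q$ has a symmetric twin.
\item[(b)] No diagram mutation-equivalent to $Q$ contains $Y_4$ or $Y_5$.
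\item[(c)] $Q$ is of an exceptional type other than $X_6$ and $X_7$, or it arises from an orbifold of one of the types {\rm(1)--(4)} listed in the Introduction.
\end{itemize}
The twin is positive semi-definite and is unique up to simultaneous changes of signs of rows and columns.
\end{theorem}

\subsection{The obstruction}

\begin{lemma}
\label{Y}
The diagrams $Y_4$ and $Y_5$ have no twin.
\end{lemma}

\begin{proof}
Suppose $A$ is a twin. The triangles $(1,x,3)$ are oriented, so Lemma~\ref{adm} gives $\sum_x a_{1x}a_{x3}=2a_{13}$. Mutate at all the vertices $x$. Then $a_{13}$ becomes $a_{13}-2a_{13}=-a_{13}$, while $a_{12}$ and $a_{23}$ do not change. So the triangle $(1,2,3)$ changes its sign. It is non-oriented both before and after the mutations, since $2$ is a source. This contradicts Lemma~\ref{adm}.
\end{proof}

Consider an annulus with one special point and one marked point on each boundary component. Join the two marked points by arcs $1,2,3$, where $1$ and $3$ bound a digon containing the special point. Triangulate the digon by a pending arc or a self-folded triangle. Up to mutation at $2$, the resulting diagram is $Y_4$ or $Y_5$.

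\begin{lemma}
\label{cut}
In Theorem~\ref{twin}, condition {\rm(b)} implies {\rm(c)}.
\end{lemma}

\begin{proof}
Both $X_6$ and $X_7$ contain two oriented triangles with double arrows, glued at the vertices opposite to the double arrows. This is the quiver of the punctured annulus, triangulated using a loop at the puncture. So it is mutation-equivalent to $Y_5$.

Now let $\cO$ be an orbifold not of types (1)--(4). In particular, it has a special point. It suffices to cut out of $\cO$ an annulus as above.

Suppose first that $\cO$ has two boundary components $\partial_1,\partial_2$ and a special point $x$. Take a loop based on $\partial_1$ and parallel to it, and a loop based on $\partial_2$ that surrounds only $\partial_1$ and $x$. Each loop is an arc or a boundary segment, and together they bound the required annulus.

The other cases reduce to this one by cutting.
\begin{itemize}
\item[--] If the genus is positive, there are a special point $x$ and a marked point $v\neq x$, since $\cO$ is not of type (2). Cut along a non-separating loop at $v$.
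\item[--] If $\cO$ is a disc, it has a puncture and at least three special points. Cut along an arc from a puncture to another special point.
\item[--] If $\cO$ is a sphere, it has at least two punctures and at least five special points. (Spheres with at most three special points give no connected diagram with $n\ge3$.) Cut along two disjoint arcs, each joining a puncture to another special point.
\end{itemize}
In each case we obtain at least two boundary components, and a special point remains.
\end{proof}

\subsection{Twins from dual graphs}
As in~\cite[Section~3]{FeLSTu}, we index an orthonormal basis $e_1,\dots,e_N$ by the triangles.

\begin{prop}
\label{dual}
Let $\cO$ be of type {\rm(1)}, {\rm(2)} or {\rm(3)}, with $n\ge3$. In any triangulation, assign $e_p-e_q$ to an ordinary arc between triangles $p$ and $q$, and assign $\sqrt2\,e_p$ to a pending arc in triangle $p$. The Gram matrix of these vectors is a twin.
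\end{prop}

\begin{proof}
Call a system of vectors \emph{adapted} to a triangulation if the vector of each arc is $\pm(e_p-e_q)$ in types (1) and (2), and is $\pm e_p\pm e_q$ or $\pm\sqrt2\,e_p$ in type (3). Here $p,q$ are the triangles containing the arc.

A self-folded triangle, or a cancellation of two contributions to $b_{ij}$, requires a puncture incident to at most two ends of arcs. In our cases a puncture, if there is one, is the only marked point, so neither can occur. Thus $|b_{ij}|$ equals $w_iw_j$ times the number of triangles containing both $i$ and $j$.

In types (1) and (2), arcs with two common triangles carry equal vectors up to sign. In type (3), every ordinary arc separates $\cO$. So $\G$ is a tree, and two arcs have at most one common triangle. In all cases the Gram matrix of an adapted system is therefore a companion. It remains to show that $\mu_k$ takes an adapted system to a system adapted to the flipped triangulation.

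Let $k$ be ordinary, and let the adjacent triangles $p$ and $q$ have sides $(k,a,b)$ and $(k,c,d)$ in cyclic order. The arrows into $k$ come from $b$ and $d$. The new triangles have sides $(k,d,a)$ and $(k,b,c)$, and we name them $p$ and $q$ respectively. Thus the flip moves $b$ from $p$ to $q$ and moves $d$ from $q$ to $p$.

The mutation reflects $u_b$ and $u_d$ in $u_k$. This reflection fixes all basis vectors except $e_p$ and $e_q$. It swaps these two in types (1) and (2), and swaps them up to sign in type (3). So the new system is adapted. The only possible coincidences among the four sides are $a=c$ and $b=d$. Such an arc lies in both triangles before and after the flip, and it carries $\pm u_k$ throughout.

If $k$ is a pending arc in triangle $p$, the flip preserves the incidences between arcs and triangles. The reflection only changes the sign of $e_p$, so the system stays adapted.
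\end{proof}

\subsection{Elliptic types and folding}
Each of the four quivers $D_4^{(1,1)}$, $E_k^{(1,1)}$ has an admissible companion $A_0$ with $a_{zz'}=2$ and with $-1$ on all other arrows. It is the Gram matrix of the simple roots of an affine root system, with the branching root repeated. So $A_0$ is positive semi-definite, and it is positive definite on the span of the arms.

\begin{lemma}
\label{ell}
For each of these four quivers, $A_0$ is a twin.
\end{lemma}

\begin{proof}
For $E_k^{(1,1)}$ this follows from Theorem~\ref{known} and Lemma~\ref{adm}. For $D_4^{(1,1)}$ we use the local method of~\cite[Section~6]{FeLSTu}.

Cutting the four-punctured sphere along an arc with distinct ends gives a twice-punctured digon, which is of type $\t D_4$. Every loop in a triangulation is the outer side of a self-folded triangle, and an automorphism of the quiver exchanges it with the inner side. So, throughout the mutation class, every subquiver with five vertices is of type $\t D_4$.

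Such a subquiver is neither a path nor a cycle, as these are of types $A_5$, $D_5$, $\t A_4$ or are mutation-infinite. Hence all chordless cycles have length at most $4$.

Let $A$ be an admissible companion of a quiver $Q$ in the class. By Theorem~\ref{known} and Lemma~\ref{adm}, its restriction to any five vertices is a twin. Any pair of vertices, and any chordless cycle of $\mu_k(Q)$, lies together with $k$ in a set of five vertices. So $\mu_k(A)$ is an admissible companion of $\mu_k(Q)$, and induction completes the proof.
\end{proof}

Suppose $\Sigma_p$ acts on a quiver $Q$ so that every orbit is a point or a copy of $\{1,\dots,p\}$. The \emph{folded diagram} $\bar Q$ has the orbits as vertices, and
$$\bar b_{IJ}=\frac{1}{\sqrt{|I||J|}}\sum_{i\in I,\,j\in J}b_{ij}.$$

\begin{lemma}
\label{fold}
Let $A$ be a $\Sigma_p$-invariant twin of $Q$, with companion basis $\{u_i\}$ of a space $V$. Suppose the form is positive definite on the subspace $V^-$ spanned by the vectors $v-\sigma v$, where $v\in V$ and $\sigma\in\Sigma_p$. Then the Gram matrix of the vectors $\bar u_I=|I|^{-1/2}\sum_{i\in I}u_i$ is a twin of $\bar Q$.
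\end{lemma}

\begin{proof}
Any two vertices of an orbit are exchanged by a transposition, so they are not joined. Hence $(\bar u_I,\bar u_I)=2$.

We claim that the non-zero entries of an $I\times J$ block of $B$ all have the same sign, and likewise for $A$. This is clear if $I$ or $J$ is a point. Otherwise write $I=\{i_1,\dots,i_p\}$ and $J=\{j_1,\dots,j_p\}$. The block of $B$ has one value $\beta$ on the diagonal and one value $\beta'$ off it. Define $\alpha,\alpha'$ in the same way for $A$. We may assume that these four integers are non-zero.

The vectors $u_{i_1}-u_{i_2}$ and $u_{j_1}-u_{j_2}$ lie in $V^-$ and are independent. They have square $4$ and inner product $2(\alpha-\alpha')$. So $|\alpha-\alpha'|<2$, which gives $\alpha\alpha'>0$. The chordless cycle $(i_1,j_1,i_2,j_2)$ is positive, so it is non-oriented by Lemma~\ref{adm}. This means that $\beta\beta'>0$, and the claim follows.

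By the claim, the Gram matrix of $\{\bar u_I\}$ is a companion of $\bar Q$. Now mutate $Q$ at all vertices of an orbit $K$. The sums $\sum_{i\in I}b_{ik}$ and $\sum_{i\in I}a_{ik}$ do not depend on $k\in K$. Using this and the claim, and summing the mutation rules over orbits, we see that $\bar Q$ and $\{\bar u_I\}$ undergo exactly the mutation $\mu_K$. The group permutes the new basis, and $V^-$ has not changed. So the hypotheses hold again, and the lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{twin}]
Lemma~\ref{Y} gives (a)$\Rightarrow$(b), Lemma~\ref{cut} gives (b)$\Rightarrow$(c), and Lemma~\ref{adm} gives uniqueness. It remains to construct a positive semi-definite twin in each case of (c).

Types (1)--(3) are covered by Proposition~\ref{dual}. The exceptional types $E$ are covered by Theorem~\ref{known} and Lemma~\ref{ell}. Applying Lemma~\ref{fold} to $A_0$ and to permutations of equal arms, we get twins of $G_2^{(*,+)}$, $G_2^{(*,*)}$, $F_4^{(*,+)}$ and $F_4^{(*,*)}$. These restrict to twins of $F_4$, $\t F_4$ and $\t G_2$.

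A disc with at most two special points, one of which is a puncture, gives a subdiagram of a diagram of type $\t D_m$ or $\t B_m$. The Cartan matrix is a twin of an orientation of $\t D_m$ by Theorem~\ref{known}. Type $\t B_m$ is obtained from $\t D_{m+1}$ by exchanging two leaves, so Lemma~\ref{fold} applies.

A sphere with four special points and only one puncture is of type (3). If there are at least two punctures, join two of them by two arcs, so that each of the resulting digons contains one special point. Suitable triangulations of the digons give $D_4^{(1,1)}$ with zero, one or two pairs of arms folded. Lemmas~\ref{ell} and~\ref{fold} apply, with $\Sigma_2$ acting on both pairs at once in the last case.
\end{proof}

\begin{remark}
A positive semi-definite twin bounds all weights in the mutation class by $4$, so the class is finite. Thus Theorem~\ref{twin} lists all connected diagrams with $n\ge3$ that have a positive semi-definite twin.
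\end{remark}

\section{Group from an unpunctured surface}
\label{s-group}

In this section and the next, $S$ is a surface of genus $g$ with $b$ boundary components, $m$ marked points and no special points. We fix a triangulation with $n\ge3$ arcs and $N$ triangles; equivalently, $N\ge3$. Denote its quiver by $Q$ and its dual graph by $\G$. The group $F=\pi_1(\G)=\pi_1(S)$ is free of rank $t=2g+b-1$, and $N=2t-2+m$. By the proof of Proposition~\ref{dual}, the number of arrows between two arcs is the number of common vertices of the corresponding edges of $\G$.

\subsection{Construction of the group}
The group $G=G(Q)$ has generators $s_i$ indexed by the vertices of $Q$, and the following relations~\cite[Section~4.1]{FeLSTu}.
\begin{itemize}
\item[(R1)] $s_i^2=e$.
\item[(R2)] $(s_is_j)^2=e$ if $i,j$ are not joined, and $(s_is_j)^3=e$ if they are joined by a single arrow.
\item[(R3)] For an oriented triangle $(1,2,3)$, we have $(s_1\,s_2s_3s_2)^2=e$ if all its arrows are single, and $(s_1\,s_2s_3s_2)^3=e$ if $1,3$ are joined by a double arrow.
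\item[(R4)] $(s_1\,s_2s_3s_4s_3s_2)^2=e$ if the oriented triangles $(1,2,3)$ and $(1,4,3)$ share a double arrow between $1$ and $3$, and $2,4$ are not joined.
\item[(R5)] $(s_1\,s_2s_3s_4s_3s_2)^3=e$ in the same situation with $2,4$ joined. If, in addition, a fifth vertex $5$ forms an oriented triangle with $2$ and $4$, then $(s_1\,s_2s_3s_4s_5s_4s_3s_2)^2=e$.
\end{itemize}
In (R5) the numbering of the vertices is fixed by the directions of the arrows, as in~\cite[Figure~4.1]{FeLSTu}. Our arguments do not depend on this convention.

\begin{theorem}[{\cite{FeTu1}, see \cite[Theorem~4.1]{FeLSTu}}]
\label{inv}
Up to isomorphism, $G(Q)$ does not depend on the triangulation of $S$.
\end{theorem}

\subsection{A map to a wreath product}
For $f\in F$, let $f^{(p)}\in F^N$ have $f$ in position $p$ and $e$ elsewhere, and put $f_{pq}=f^{(p)}(f^{-1})^{(q)}$. We write $[f,h]=fhf^{-1}h^{-1}$. Call the involutions $f_{pq}\,(p\,q)\in F^N\rtimes\Sigma_N$ \emph{twisted transpositions}. They form a conjugacy class.

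Choose a spanning tree of $\G$, and orient the remaining $t$ edges. These give free generators of $F$. To an edge $i$ from $p$ to $q$ assign
$$r_i=\begin{cases}(p\,q)&\text{if $i$ is in the tree,}\\ x_{pq}\,(p\,q)&\text{if $i$ gives the free generator $x$.}\end{cases}$$
This definition and the next lemma apply to any connected loopless graph with $N\ge3$ vertices.

\begin{lemma}
\label{gen}
{\rm(a)} The elements $r_i$ generate $H_N(F)$.

{\rm(b)} If two twisted transpositions lie over distinct transpositions, then their product has the same order as its image in $\Sigma_N$.
\end{lemma}

\begin{proof}
(a) All $r_i$ lie in $H_N(F)$. The edges of the tree generate $\Sigma_N$, so the subgroup generated by the $r_i$ contains $x_{pq}$ for every free generator $x$ and all $p\ne q$. It therefore contains $[x_{12},y_{13}]=[x,y]^{(1)}$. Conjugating by the elements $z_{12}$ and by $\Sigma_N$, we obtain all of $[F,F]^N$. Modulo this subgroup, the $x_{pq}$ generate $K_N(F)$.

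(b) Each of the two transpositions moves an index that the other fixes. Conjugating by a suitable element of $F^N$ supported at these two indices takes both twisted transpositions into $\Sigma_N$.
\end{proof}

\begin{lemma}
\label{rho}
The map $s_i\mapsto r_i$ defines a surjection $\rho\colon G\to H_N(F)$.
\end{lemma}

\begin{proof}
Each of (R2)--(R5) prescribes the order of a product of two conjugates of generators. By Lemma~\ref{gen}, it suffices to check that these conjugates lie over distinct transpositions whose product has that order. This is clear for (R2).

Consider an oriented triangle with single arrows. Its three edges do not form a cycle in $\G$, since such a cycle would be positive for the twin of Proposition~\ref{dual}. So they have a common vertex, and the first relation of (R3) follows.

In the other relations, $s_1$ and $s_3$ both lie over $(p\,q)$. The arcs $2$ and $4$ are the third sides of these two triangles, so we may assume that they give $(p\,r)$ and $(q\,r')$. Here $r=r'$ exactly when $2$ and $4$ are joined. The arc $5$ gives $(r\,r'')$ with $r''\notin\{p,q,r\}$. Then the second factors in (R3), (R4) and the two relations (R5) lie over $(q\,r)$, $(r\,r')$, $(p\,r)$ and $(r\,r'')$. Their products with $(p\,q)$ have orders $3,2,3,2$, as required.
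\end{proof}

\begin{theorem}
\label{group}
If $S\ne S_*$, then $\rho\colon G\to H_N(F)$ is an isomorphism. If $S=S_*$, then $G\cong(F_3\rtimes F_2)\rtimes\Sigma_3$, and $\rho$ is not injective.
\end{theorem}

\subsection{Surfaces other than $S_*$}
For a connected simple graph $\G$, let $C_Y(\G)$ be the group generated by involutions $s_i$ indexed by the edges, with the following relations. We have $(s_is_j)^2=e$ for disjoint edges, $(s_is_j)^3=e$ for adjacent edges, and $(s_i\,s_js_ks_j)^2=e$ for any three edges with a common vertex.

\begin{theorem}[{\cite[Theorem~5.7 and Section~6]{RTV}}]
\label{RTV}
Let $\G$ have $N$ vertices, and let $F=\pi_1(\G)$ have rank $t$. If $t\le1$, or $N\ge5$, or $(N,t)=(4,2)$, then the kernel of the natural map $C_Y(\G)\to\Sigma_N$ is isomorphic to $K_N(F)$.
\end{theorem}

By Lemma~\ref{gen}, the map $s_i\mapsto r_i$ gives a surjection $C_Y(\G)\to H_N(F)$ commuting with the projections to $\Sigma_N$. The groups $K_N(F)$ and $H_N(F)$ are finitely generated and residually finite. So they are Hopfian, i.e.\ their surjective endomorphisms are injective. Hence, under the assumptions of Theorem~\ref{RTV},
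\begin{equation}
\label{CY}
s_i\mapsto r_i\quad\text{is an isomorphism}\quad C_Y(\G)\to H_N(F).
\end{equation}

\begin{lemma}
\label{simple}
If $S\neq S_*$, then $S$ has a triangulation whose dual graph is simple.
\end{lemma}

\begin{proof}
A dual graph has no loops or triple edges. After the flip of an edge $k$, each of the two new triangles has one side from each of the two old ones, besides $k$. Suppose $k$ lies in no cycle of length $2$ or $3$. Then the flip creates no double edge, and it destroys every double edge at an end of $k$.

Choose a triangulation with the fewest double edges, and suppose that $p$ and $q$ are joined by a double edge. Since $N\ge3$, we may assume that $p$ has a third edge $k$, leading to a vertex $r\ne q$. By minimality $k$ lies in a $3$-cycle, so $q$ is also adjacent to $r$.

If the third side of $r$ is on the boundary, then $S=S_*$. Otherwise this side is a bridge of $\G$, and we flip it. The number of double edges stays the same, but the third edges at $p$ and $q$ now lead to different vertices. Flipping $k$ then decreases this number, a contradiction.
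\end{proof}

\begin{proof}[Proof of Theorem~\ref{group} for $S\ne S_*$]
We have $N=2t-2+m$, and $(N,t)=(3,2)$ only for $S_*$. So the numerical assumption of Theorem~\ref{RTV} holds.

Let $Q'$ and $\G'$ come from a triangulation as in Lemma~\ref{simple}. The defining relations of $C_Y(\G')$ are among (R1)--(R3), so there are surjections
$$C_Y(\G')\to G(Q')\to H_N(F).$$
Their composition is an isomorphism by~\eqref{CY}, so $G(Q')\cong H_N(F)$. By Theorem~\ref{inv}, $G(Q)\cong H_N(F)$ as well. Since this group is Hopfian, the surjection $\rho$ is an isomorphism.
\end{proof}

\subsection{The surface $S_*$}

\begin{proof}[Proof of Theorem~\ref{group} for $S=S_*$]
Here $Q$ is the quiver with four vertices from (R5). Take $\{2,4\}$ as the spanning tree, and identify $\langle s_2,s_4\rangle$ with $\Sigma_3$ by $s_2=(1\,3)$ and $s_4=(1\,2)$.

Under (R1) and (R2) alone, the triples $s_1,s_2,s_4$ and $s_3,s_2,s_4$ generate two affine Weyl groups of type $\t A_2$, amalgamated over $\Sigma_3$. So these relations define $(X*Y)\rtimes\Sigma_3$, where $X$ and $Y$ are root lattices of type $A_2$. Write their roots multiplicatively as $x_{pq}$ and $y_{pq}$, so that $x_{pq}x_{qr}=x_{pr}$. We may choose the notation so that
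$$s_1=x_{32}\,(2\,3),\qquad s_3=y_{23}\,(2\,3),$$
and so that $\rho$ takes $x_{pq}$ and $y_{pq}$ to the elements of $F^3$ with the same names.

For $\varepsilon,\eta=\pm1$ put $w(\varepsilon,\eta)=\big(x_{23}^{\varepsilon}(2\,3)\cdot y_{21}^{\eta}(1\,2)\big)^3$. The three remaining relators are the cubes of
\begin{align*}
s_1\cdot s_2s_3s_2&=x_{32}(2\,3)\cdot y_{21}(1\,2),\\
s_1\cdot s_4s_3s_4&=x_{32}(2\,3)\cdot y_{13}(1\,3),\\
s_2s_1s_2\cdot s_4s_3s_4&=x_{12}(1\,2)\cdot y_{13}(1\,3).
\end{align*}
For the last one we conjugated (R5) by $s_2$ and used $s_3s_4s_3=s_4s_3s_4$. These relators are conjugate to $w(-1,1)$, $w(1,-1)$ and $w(1,1)$ respectively.

Each $w(\varepsilon,\eta)$ lies in $X*Y$. It is inverted by the two involutions in its definition, and their images generate $\Sigma_3$. So its normal closure in $(X*Y)\rtimes\Sigma_3$ is its normal closure in $X*Y$. Writing $u_{pq}=x_{pq}^\varepsilon$ and $v_{pq}=y_{pq}^\eta$, we compute
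$$w(\varepsilon,\eta)=u_{23}v_{31}u_{12}v_{23}u_{31}v_{12}=v_{13}^{-1}\,[v_{13},u_{23}]\,[u_{13},v_{23}]\,v_{13}.$$

Put $a=x_{23}$, $b=y_{23}$, $\alpha=x_{13}$ and $\beta=y_{13}$. We have shown that $G=P\rtimes\Sigma_3$, where $P$ has these four generators and the relations
$$[\alpha,a]=[\beta,b]=e,\qquad [\alpha^\varepsilon,b^\eta]=[a^\varepsilon,\beta^\eta]\quad\text{for }(\varepsilon,\eta)\neq(-1,-1).$$
Introduce $c=[\alpha,b]=[a,\beta]$. The relations with $(\varepsilon,\eta)=(-1,1)$ and $(1,-1)$ become $\alpha^{-1}c\alpha=a^{-1}ca$ and $b^{-1}cb=\beta^{-1}c\beta$. So the presentation is equivalent to
\begin{align*}
\alpha a\alpha^{-1}&=a, & \alpha b\alpha^{-1}&=cb, & \alpha c\alpha^{-1}&=aca^{-1},\\
\beta a\beta^{-1}&=c^{-1}a, & \beta b\beta^{-1}&=b, & \beta c\beta^{-1}&=bcb^{-1}.
\end{align*}
Each row defines an automorphism of the free group on $a,b,c$. Hence $P=F_3\rtimes F_2$, with $F_3=\langle a,b,c\rangle$ and $F_2=\langle\alpha,\beta\rangle$.

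In particular, $c$ and $[a,b]$ do not commute in $G$. Their images under $\rho$ are $(e,e,[x^{-1},y^{-1}])$ and $(e,[x,y],[x^{-1},y^{-1}])$, which do commute. So $\rho$ is not injective.
\end{proof}

The relations of $P$, together with the omitted one for $(-1,-1)$, are those of Dison's presentation of $K_3(F_2)$~\cite{D}.

By~\cite[Theorem~4.5]{FeLSTu}, $G$ depends only on $g$, $b$ and $m$. It is noted there that the conjecture would reduce the number of parameters to two. Since $S_*$ is the only surface with $(N,t)=(3,2)$, Theorem~\ref{group} gives this conclusion unconditionally.

\begin{cor}
The group $G$ depends only on $2g+b$ and $m$.
\end{cor}

\section{Comparison with the extended affine Weyl group}
\label{s-weyl}

Let $\{u_i\}$ be a companion basis for the twin of $Q$, spanning a quadratic space $V$ with radical $V_0$. Extend the form to $V\oplus V_0^*$ by the natural pairing of $V_0$ with $V_0^*$. The extended affine Weyl group $W$ is generated by the reflections in the vectors $u_i$, acting on $V\oplus V_0^*$. By uniqueness of the twin, this is the group of~\cite[Section~5]{FeLSTu} for the triangulation used there. The map $\varphi\colon G\to W$ takes $s_i$ to the reflection in $u_i$.

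For a normal subgroup $R$ of $F$, put
$$M(R)=\{(f_1,\dots,f_N)\in R^N\mid f_1\cdots f_N\in[R,F]\}.$$

\begin{theorem}
\label{conj}
We have $W\cong H_N(F)/M([F,F])$, and $\varphi$ is the composition of $\rho$ with the quotient map. Thus $\varphi$ is an isomorphism if $S$ is a disc or an annulus. For every other surface, $G$ contains a non-abelian free group while $W$ is virtually nilpotent, so $G\not\cong W$.
\end{theorem}

\begin{proof}
Take $V_0=H_1(F;\R)$, with the basis $\{\delta_x\}$ indexed by the free generators. Put $u_i=e_p-e_q$ for an edge of the tree, and $u_i=e_p-e_q+\delta_x$ for the edge giving $x$. By Proposition~\ref{dual}, this is a companion basis for the twin. The space $V\oplus V_0^*$ is the orthogonal complement of $\sum e_p$ in $U=\R^N\oplus V_0\oplus V_0^*$, so we may let $W$ act on $U$.

For $\delta\in V_0$, define skew-adjoint operators on $U$ by
$$L_p(\delta)v=(v,e_p)\delta-(v,\delta)e_p .$$
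Their exponentials $E_p(\delta)$ are the classical Eichler transformations. We have
$$L_p(\delta)L_q(\delta')v=-(e_p,e_q)(v,\delta')\delta,$$
and all triple products vanish. Therefore $E_p(\delta)$ commutes with $E_q(\delta')$ for $p\ne q$. The commutator $[E_p(\delta),E_p(\delta')]$ is the map
\begin{equation}
\label{comm}
v\mapsto v+(v,\delta)\delta'-(v,\delta')\delta,
\end{equation}
which does not depend on $p$ and commutes with all the $E_q(\delta'')$.

So there is a homomorphism $\psi\colon F^N\rtimes\Sigma_N\to O(U)$ under which $\Sigma_N$ permutes the $e_p$ and $x^{(p)}\mapsto E_p(\delta_x)$ for each free generator $x$. Its image is virtually nilpotent. Since $x_{pq}(p\,q)=x^{(p)}(p\,q)(x^{(p)})^{-1}$, the element $\psi(x_{pq}(p\,q))$ is the reflection in $E_p(\delta_x)(e_p-e_q)=e_p-e_q+\delta_x$. Hence $\varphi=\psi\rho$.

The element $\psi\big((f_1,\dots,f_N)\sigma\big)$ takes $e_{\sigma^{-1}(p)}$ to $e_p+\bar f_p$, where $\bar f_p\in V_0$ is the homology class of $f_p$. So $\ker\psi\subset[F,F]^N$. By~\eqref{comm}, the restriction of $\psi$ to $[F,F]^N$ is the product map to
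$$[F,F]/[[F,F],F]=\Lambda^2\Z^t,$$
followed by an injection. Thus $\ker\psi=M([F,F])$.

If $t\le1$, this kernel is trivial, and $\rho$ is an isomorphism by Theorem~\ref{group}. If $t\ge2$, then $H_N(F)$ contains the non-abelian free group $[F,F]^{(1)}$, which lifts to $G$.
\end{proof}

To correct the conjectured presentation of $W$, we use the following lemma. The quotients it describes are the natural central extensions studied by Liedtke~\cite{L}.

\begin{lemma}
\label{closure}
Let $N\ge3$, and let $R$ be the normal closure in $F$ of a set $\mathcal R$. Then $M(R)$ is the normal closure in $H_N(F)$ of $\{r_{12}\mid r\in\mathcal R\}$.
\end{lemma}

\begin{proof}
The group $R/[R,F]$ is central in $F/[R,F]$. So the product map $R^N\to R/[R,F]$ is a homomorphism invariant under conjugation by $H_N(F)$. Its kernel $M(R)$ is therefore normal, and it contains the elements $r_{12}$.

Conversely, the normal closure contains $[f_{13},r_{12}]=[f,r]^{(1)}$ for all $f\in F$ and $r\in\mathcal R$. Hence it contains $[R,F]^N$. Modulo this subgroup, $M(R)$ is generated by the elements $r_{pq}$ with $r\in\mathcal R$.
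\end{proof}

For $S\ne S_*$, identify $G$ with $H_N(F)$. The generators in the spanning tree generate $\Sigma_N$. If the edge $i$ from $p$ to $q$ gives $x$, then $x_{pq}=s_i\,(p\,q)$, and the other $x_{p'q'}$ are its conjugates under $\Sigma_N$. So these elements are explicit words in the $s_i$. Taking $\mathcal R=\{[x,y]\}$ in Lemma~\ref{closure}, we obtain the following.

\begin{cor}
\label{pres}
For $S\ne S_*$, the group $W$ is defined by {\rm(R1)--(R5)} and $\binom t2$ further relations
$$[x_{12},y_{13}]=[x_{21},y_{23}],$$
one for each pair $\{x,y\}$ of free generators of $F$.
\end{cor}

\section{Groups from punctured surfaces}
\label{s-punct}

Now let $S$ be a surface without orbifold points that has at least four \emph{features}, i.e.\ punctures and boundary components. Take a triangulation in which no arc is a loop. In~\cite{FeSTu4}, a group $G(S)$ is defined by (R1), (R2) and the relation
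$$(s_{i_1}\,s_{i_2}\cdots s_{i_{d-1}}s_{i_d}s_{i_{d-1}}\cdots s_{i_2})^2=e$$
for each chordless oriented cycle $i_1\to\dots\to i_d\to i_1$. By~\cite[Theorem~3.7]{FeSTu4}, it does not depend on the choice of such a triangulation.

Let $F$ be the fundamental group of the complement of the punctures. Let $R$ be the normal closure of the squares of the loops around the punctures, and put $\pi=F/R$.

\begin{theorem}
\label{punct}
If $S$ is not the sphere with four punctures, then $G(S)\cong H_N(F)/M(R)$, and there is a central extension
$$1\to H_2(\pi;\Z)\to G(S)\to H_N(\pi)\to1 .$$
In particular, $G(S)\cong H_N(\pi)$ if $S$ has non-empty boundary.
\end{theorem}

\begin{proof}
We first construct a triangulation without loops in which every puncture has valence at least $3$. For a closed surface of genus $0$, start from the tetrahedron. For genus $g\ge1$, start from a $(4g+2)$-gon with opposite sides identified and with the centre joined to all vertices, as in~\cite[Lemma~4.1]{FeSTu4}. Add further punctures inside triangles, joining each to the three vertices. To turn a puncture $v$ into a boundary component with $l$ marked points, replace an arc $vw$ by a fan of $l$ triangles with apex $w$ and with bases on the boundary.

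Arrows of the resulting quiver do not cancel, and none is double by~\cite[Lemma~2.2]{FeSTu4}. So the dual graph $\G$ is simple. We have $\pi_1(\G)=F$, and $N\ge5$ by the assumption on $S$.

Two consecutive arrows either lie in one triangle or turn around the same marked point. Hence a chordless oriented cycle is formed either by the sides of a triangle or by the arcs around a puncture. Conversely, all these cycles are chordless, since a puncture occurs at most once among the vertices of a triangle. By~\eqref{CY}, $G(S)$ is the quotient of $H_N(F)$ by the relations coming from the punctures.

The arcs around a puncture form a simple cycle in $\G$. Conjugating $h_{qr}(q\,r)$ by $f_{pq}(p\,q)$ gives $(fh)_{pr}(p\,r)$. So the two involutions in the corresponding relation have the form $f_{pq}(p\,q)$ and $h_{pq}(p\,q)$, where $c=fh^{-1}$ represents a loop around the puncture. Their product is $c^{(p)}(f^{-1}c^{-1}f)^{(q)}$, which is conjugate in $K_N(F)$ to $c_{pq}$. Thus the relator is conjugate to $(c^2)_{12}$, and Lemma~\ref{closure} gives $G(S)\cong H_N(F)/M(R)$.

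The map $H_N(F)\to H_N(\pi)$ is onto. Its kernel consists of the elements of $R^N$ whose product lies in $[F,F]$. Modulo $M(R)$, this kernel is central and is isomorphic to $(R\cap[F,F])/[R,F]$, which is $H_2(\pi;\Z)$ by Hopf's formula. If $S$ has boundary, then $\pi$ is a free product of cyclic groups, and $H_2(\pi;\Z)=0$.
\end{proof}

\begin{remark}
In Theorem~\ref{punct}, $\pi$ is the fundamental group of an orientable orbifold of negative Euler characteristic. So $[\pi,\pi]$, and hence $G(S)$, contains a non-abelian free group. None of these groups is an extended affine Weyl group.
\end{remark}

\end{document}
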